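\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\tower}{\textsc{Tower}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\vr}[1]{\mathsf{#1}}
\newcommand{\add}[2]{\ensuremath{#1 \mathrel{{+}{=}} #2}}
\newcommand{\sub}[2]{\ensuremath{#1 \mathrel{{-}{=}} #2}}
\newcommand{\zero}[1]{\textbf{zero?}~\ensuremath{#1}}
\newcommand{\halt}{\textbf{halt}}

\title{Each Zero Test Pays for Two More:\\
A Short Proof that Petri Net Reachability is Not Elementary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
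\maketitle

\begin{abstract}
Czerwi\'nski, Lasota, Lazi\'c, Leroux and Mazowiecki proved that the
reachability problem for Petri nets is \tower-hard. Their proof and its later
simplifications have two stages: a chain of amplifiers computes huge counter
values in an exact ratio, and a simulator then spends those values on zero
tests. We give a proof that has no amplifiers and rests on a single lemma.

The lemma says that any counter program can be rewritten so that runs with $2^k$
zero tests become runs with $k$ zero tests. The rewriting replaces each test by
a six-line gadget which, in the course of simulating that test, produces the
resources for simulating two more. Applying the lemma $n$ times takes a tower of
exponentials of height $n$ down to one test. That test is at the end of the run,
where the reachability problem provides it for free.
\end{abstract}

\section{Introduction}

A Petri net, presented as a vector addition system with states, is a finite
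automaton with counters that range over the natural numbers. It can increment and
decrement its counters, but it cannot check that one of them is zero. The
reachability problem asks whether a given net has a run between two given
configurations. Because the target is prescribed exactly, the problem in effect
grants the net one zero test, at the very end. We show by a short argument that
this one test is worth a tower of exponentials of them.

\paragraph{History of the Lower Bound.}
Lipton~\cite{Lip76} proved in 1976 that the problem requires exponential space,
and Mayr~\cite{May81} proved in 1981 that it is decidable. Lipton's bound was
first improved by Czerwi\'nski, Lasota, Lazi\'c, Leroux and
Mazowiecki~\cite{CLLLM19}, who established \tower-hardness. Czerwi\'nski and
Orlikowski~\cite{CO21} and, independently, Leroux~\cite{Ler21} then obtained
Ackermann-hardness, which matches the upper bound of Leroux and
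Schmitz~\cite{LS19}.

Later work has simplified these constructions and reduced their numbers of
counters~\cite{Las22,CJLLO23}. For \tower-hardness itself, the most direct proof
we know is by Czerwi\'nski and Orlikowski~\cite{CO22} and needs only $8$ counters.
Recent proofs for related models follow the same plan~\cite{BCG26,CGO26}. Tight
bounds in even dimensions have been announced in drafts that we know only through
the account in~\cite{FourVASS}.

\paragraph{Main Result and Its Significance.}
We reprove the main theorem of~\cite{CLLLM19}: Petri net reachability is
\tower-hard. As there, the reduction can be made linear in size. The contribution
is the proof, which is simpler than the earlier ones in the following respects.
\begin{itemize}
\item
It has one gadget and one correctness argument. The proof in~\cite{CO22} combines
a simulation of zero tests, an exponential amplifier, and a controlling counter
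for chaining the amplifiers. The proof in~\cite{Las22} combines a simulation of
zero tests, a linear amplifier, and an operation that lifts amplifiers to
stronger ones. Here the simulation is the whole construction.
\item
No program has to compute an output for another program. Consequently we do not
specify computed relations, compose them, clear counters for reuse, or reason
about divisibility.
\item
The main lemma mentions only how many tests a run makes, so it can be applied
to its own output as it stands. The recursion ends at an ordinary Petri net, with
no separate construction for the base case.
\end{itemize}
The earlier proofs are more economical with counters, and several of them go
beyond \tower. We aim at neither improvement (see Section~\ref{s:concl}).

\paragraph{Simulating Zero Tests by Sweeps.}
Let us recall the known technique that we start from. Suppose a counter $\vr{x}$
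has a complement $\hat{\vr{x}}$ with $\vr{x} + \hat{\vr{x}} = M$. A \emph{sweep}
moves some units from $\hat{\vr{x}}$ to $\vr{x}$, one per step, and then moves some
units back. It takes at most $2M$ steps. If it takes exactly $2M$, then $\vr{x}$ was
zero before the sweep and is zero after it.

Hence $B$ sweeps that take $B \cdot 2M$ steps in total are all correct zero tests.
To enforce this, open an \emph{account} of two counters $\vr{b} = B$ and
$\vr{d} = B \cdot 2M$, charge each sweep to $\vr{b}$ and each step to $\vr{d}$, and
check once, at the end, that $\vr{d}$ is zero. The difficulty has been to open
such an account for a huge $B$, and that is what amplifiers are for.

Sweeps against a complement go back to Lipton~\cite{Lip76}, and their collective
verification is due to~\cite{CLLLM19}. Letting the net guess $M$ while $B$ limits
the number of tests is due to Lasota~\cite{Las22}.

\paragraph{Obtaining the \tower{} Lower Bound.}
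We only ever open an account with $B = 1$, and rely on two observations.

First, a correct sweep measures out exactly $2M$ steps. So, while it is being
charged to one account, it can deposit twice as much into a second. When a
genuine zero test confirms that the first account is empty, it certifies both
the sweeps made so far and the balance of the second account. The two accounts
then exchange roles. In this way $k$ genuine tests certify
$1 + 2 + \dots + 2^{k-1}$ sweeps.

Second, the result is again a counter program with zero tests, only
exponentially fewer. We can therefore treat those tests in the same way, and
repeat until only the final one is left.

The doubled deposits resemble the linear amplifier of~\cite{Las22}, where sweeps
are performed only in order to copy an account. As far as we know, it is new to
let the simulated tests themselves make the deposits, and to derive the lower
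bound by iterating the resulting program transformation.

\paragraph{Organisation of the Paper.}
Section~\ref{s:prog} fixes notation and recalls the standard problem from which we
reduce. Section~\ref{s:compress} gives the construction and proves the lemma.
The theorem follows in Section~\ref{s:main}.

\section{Counter Programs}
\label{s:prog}

We adapt the notation of~\cite{CLLLM19}, but place no upper bound on any counter.
A \emph{counter program} is a numbered list of commands of the following forms,
the last of which is a \halt{} command:
\begin{quote}
\begin{tabular}{l@{\qquad}l}
\add{\vr{x}}{1} & (increment) \\
\sub{\vr{x}}{1} & (decrement; blocks if $\vr{x} = 0$) \\
\textbf{goto} $L$ \textbf{or} $L'$ & (nondeterministic jump) \\
\zero{\vr{x}} & (blocks unless $\vr{x} = 0$) \\
\halt{} \textbf{if} $\vr{x}_1, \ldots, \vr{x}_m = 0$
  & (terminates if these counters are zero, else blocks).
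\end{tabular}
\end{quote}
There may be several \halt{} commands, and their lists may be empty. A counter is
\emph{tested} if it occurs in a \textbf{zero?} command. We write $|\PP|$ for the
number of commands of a program~$\PP$.

Adding or subtracting a constant abbreviates repeated increments or decrements.
The constructs \textbf{goto}~$L$, \textbf{either}/\textbf{or} and \textbf{loop}
abbreviate the evident jumps. A \textbf{loop} executes its body a
nondeterministically chosen number of times, possibly none.

\subsection{Runs and Their Costs}

A \emph{complete run} begins at the first line with all counters zero, and ends by
successfully executing a \halt{} command. Its \emph{cost} is the number of
\textbf{zero?} commands it executes, plus one for the \halt. In other words, the
cost counts all the tests, including the final one.

\begin{example}
\label{ex:scale}
Let $\alpha$ and $\beta$ be positive integers, and suppose $\vr{z} = 0$ on entry to
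the following code:
\begin{quote}
\begin{algorithmic}
\Loop
  \State \sub{\vr{u}}{\alpha} \quad \add{\vr{z}}{1}
\EndLoop
\State \zero{\vr{u}}
\Loop
  \State \sub{\vr{z}}{1} \quad \add{\vr{u}}{\beta}
\EndLoop
\State \zero{\vr{z}}.
\end{algorithmic}
\end{quote}
The code can be passed if and only if $\alpha$ divides $\vr{u}$. It then multiplies
$\vr{u}$ by $\beta/\alpha$, leaves $\vr{z} = 0$, and adds $2$ to the cost. \qed
\end{example}

\subsection{Petri Nets Reachability Problem}

As in~\cite{CLLLM19}, we work with the following form of the problem.
\begin{description}
\item[Input] A counter program with no \textbf{zero?} commands.
\item[Question] Is there a complete run?
\end{description}
It reduces to the usual form in polynomial time. Take a place for each counter
and each line, and let a token on the latter places track the control. Let each
\halt{} command move the token to a place of its own, where the counters missing
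from its list may be decremented freely and where the token may be removed. The
target is the empty marking.

\subsection{A \tower-Hard Problem}

Let $\tow(0) = 1$ and $\tow(n+1) = 2^{\tow(n)}$. The class \tower{} consists of the
problems decidable in time $\tow(e(m))$ on inputs of length $m$, for some
elementary function~$e$. Hardness for it is with respect to reductions computable
in elementary time~\cite{Sch16}. We reduce from the following problem, of which
a variant is used in~\cite{CJLLO23}.
\begin{description}
\item[Input] A program with three counters and one \halt{} command, and a
number~$n$ in unary.
\item[Question] Is there a complete run of cost exactly $\tow(n)$?
\end{description}
Its hardness is a routine consequence of Minsky's simulation of Turing
machines~\cite{Min67}. We include the argument for completeness.

\begin{proposition}
\label{p:source}
This problem is \tower-hard.
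\end{proposition}

\begin{proof}
Fix a language in \tower{} and a deterministic Turing machine that decides every
word~$w$ within $T = \tow(e(|w|))$ steps. By enlarging $e$, we may assume that the
machine has one tape, that $e$ is an iterated exponential, and that $T \geq |w|$.

Regard the tape symbols as digits in some base $r$, with the blank as~$0$. The
program keeps the state and the scanned symbol in its control. It keeps the two
halves of the tape in two counters, with the cells nearest the head least
significant. To push a digit $a$ onto a half, it multiplies by $r$ and adds~$a$. To
pop a digit, it guesses $a < r$, subtracts $a$, and divides by~$r$. By
Example~\ref{ex:scale}, each operation takes two tests and a third counter~$\vr{z}$.

The program loads $w$ by $|w|$ pushes, performs one push and one pop per step of
the machine, and halts if the machine accepts. If $w$ is rejected, there is no
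complete run. If $w$ is accepted, there is one of cost at most
$2|w| + 4T + 1 \leq 7T \leq \tow(n)$, where $n = e(|w|) + 3$. Finally, begin the
program with a loop whose body is \zero{\vr{z}}, so that this cost can be padded
to exactly $\tow(n)$.
\end{proof}

\section{Compressing Tests}
\label{s:compress}

We transform an arbitrary program $\PP$ into a program $\PP'$ that needs
exponentially fewer tests.

\subsection{Construction}

Let $\vr{x}_1, \ldots, \vr{x}_l$ be the tested counters of~$\PP$. We add fresh
counters: the complements $\hat{\vr{x}}_1, \ldots, \hat{\vr{x}}_l$, and two accounts
$\vr{b}_0, \vr{d}_0$ and $\vr{b}_1, \vr{d}_1$. The program $\PP'$ consists of the
\emph{prologue}
\begin{quote}
\begin{algorithmic}[1]
\State \add{\vr{b}_0}{1}
\State \add{\hat{\vr{x}}_1}{1} \quad $\cdots$ \quad \add{\hat{\vr{x}}_l}{1}
       \quad \add{\vr{d}_0}{2}
\State \textbf{goto} $2$ \textbf{or} $1_0$
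\end{algorithmic}
\end{quote}
followed by two copies of the code of $\PP$, numbered $0$ and $1$, which share all
counters. Here $L_p$ denotes the start of the code for line $L$ in copy~$p$, and
each jump to $L$ in copy $p$ becomes a jump to~$L_p$. Copy $p$ spends account $p$
and fills account $q = 1 - p$. It differs from $\PP$ as follows.
\begin{enumerate}
\item[(i)]
For every tested $\vr{x}$, each \add{\vr{x}}{1} is followed by
\sub{\hat{\vr{x}}}{1}, and each \sub{\vr{x}}{1} by \add{\hat{\vr{x}}}{1}.
\item[(ii)]
Each command \zero{\vr{x}}, say at line $L$, is replaced by the \emph{gadget}
\begin{quote}
\begin{algorithmic}[1]
\Loop
  \State \add{\vr{x}}{1} \quad \sub{\hat{\vr{x}}}{1} \quad
         \sub{\vr{d}_p}{1} \quad \add{\vr{d}_q}{2}
\EndLoop
\Loop
  \State \sub{\vr{x}}{1} \quad \add{\hat{\vr{x}}}{1} \quad
         \sub{\vr{d}_p}{1} \quad \add{\vr{d}_q}{2}
\EndLoop
\State \sub{\vr{b}_p}{1} \quad \add{\vr{b}_q}{2}
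\State \textbf{either} \textbf{goto} $(L+1)_p$ \quad
       \textbf{or} \{\,\zero{\vr{d}_p}; \ \textbf{goto} $(L+1)_q$\,\}.
\end{algorithmic}
\end{quote}
\item[(iii)]
The counter $\vr{d}_p$ is added to the list of each \halt{} command.
\end{enumerate}

\subsection{Correctness}

\begin{lemma}
\label{l:main}
For every $k \geq 1$, the program $\PP$ has a complete run of cost $2^k$ if and only
if $\PP'$ has a complete run of cost~$k$.
\end{lemma}

\begin{proof}
For the `if' direction, take a complete run of $\PP'$ of cost $k$, and let
$M \geq 1$ be the number of times it executes line~2 of the prologue. From then on
$\vr{x} + \hat{\vr{x}} = M$ for every tested counter $\vr{x}$ of $\PP$, since the two
counters are always updated together and in opposite directions.

Call an execution of lines 1--5 of a gadget a \emph{sweep}. Each of its two loops
iterates at most $M$ times, so it decreases $\vr{d}_p$ by at most~$2M$. Call it
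\emph{full} if both loops iterate $M$ times. A full sweep must start with
$\hat{\vr{x}} = M$, that is with $\vr{x} = 0$, and it restores both counters. Thus
it acts on the counters of $\PP$ as a successful \zero{\vr{x}}.

The $k$ tests of the run, including the \halt, divide its part after the prologue
into \emph{phases} $j = 0, \ldots, k-1$. Phase $j$ takes place in copy
$p = j \bmod 2$ and ends by checking that $\vr{d}_p = 0$. We show by induction that
it starts with
\begin{equation}
\label{e:inv}
\vr{b}_p = 2^j, \qquad \vr{d}_p = 2^j \cdot 2M, \qquad \vr{b}_q = \vr{d}_q = 0,
\end{equation}
and that it contains exactly $2^j$ sweeps, all full.

The prologue establishes \eqref{e:inv} for $j = 0$. Suppose it holds for~$j$. Every
sweep of the phase decrements $\vr{b}_p$, and nothing in copy $p$ increments it, so
there are at most $2^j$ sweeps. Each takes at most $2M$ from $\vr{d}_p$, and
together they take $2^j \cdot 2M$. Hence there are exactly $2^j$ of them, and all
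are full. They empty account $p$ and deposit twice its contents into account $q$,
which gives \eqref{e:inv} for $j + 1$.

The run therefore has $1 + 2 + \dots + 2^{k-1} = 2^k - 1$ sweeps, all full. Forget
the fresh counters and the copy numbers, and replace each execution of a gadget
by the test it stands for. The result is a complete run of $\PP$, whose cost with
the \halt{} is~$2^k$.

For the `only if' direction, take a complete run of $\PP$ of cost $2^k$, and let
$M \geq 1$ bound all its counter values. Execute line~2 of the prologue $M$ times.
Then follow the run, performing its $2^k - 1$ \textbf{zero?} commands as full
sweeps. Group these into consecutive phases of $1, 2, \ldots, 2^{k-1}$ sweeps, and
change copies in line~6 at the end of each phase but the last. No complement
blocks, by the choice of~$M$. Phase $j$ starts with the values~\eqref{e:inv}, so its
sweeps bring $\vr{b}_p$ and $\vr{d}_p$ down to exactly zero. Hence the $k-1$ tests in
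line~6 and the final \halt{} all succeed, giving a complete run of cost~$k$.
\end{proof}

\section{Main Result}
\label{s:main}

\begin{theorem}
\label{t:main}
Reachability in Petri nets is \tower-hard.
\end{theorem}

\begin{proof}
Let $\PP$ and $n$ be an instance of the problem in Proposition~\ref{p:source}, and let
$\PP^{(n)}$ be obtained by applying the construction $n$ times. By
Lemma~\ref{l:main}, $\PP$ has a complete run of cost $\tow(n)$ if and only if
$\PP^{(n)}$ has one of cost $\tow(0) = 1$, that is, one that executes no
\textbf{zero?} command. Replace every \textbf{zero?} command of $\PP^{(n)}$ by a
jump to itself. Exactly the complete runs of cost $1$ survive, so we have an
equivalent instance of Petri net reachability.

Each application multiplies the number of commands by at most a constant, and
lengthens each \halt{} list by one. The reduction therefore takes exponential
time, which is elementary.
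\end{proof}

This completes the proof of the theorem. Although \tower-hardness does not require
it, the exponential growth can be avoided by sharing code, which recovers the
linear size achieved in~\cite{CLLLM19}.

\begin{corollary}
The reduction from $\PP$ and $n$ can be made to run in polynomial time and to output
a program with $O(|\PP| + n)$ commands.
\end{corollary}

\begin{proof}
We code $\PP'$ more compactly, for any $\PP$ with one \halt{} command and at most
three tested counters. Keep a single copy of $\PP$, modified as in~(i). Record the
copy number $p$ in fresh counters with $\vr{f}_p = 1$ and $\vr{f}_q = 0$, starting
from $p = 0$.

For (ii), write one subroutine for each tested counter. It guesses $p$, decrements
$\vr{f}_p$, and performs the sweep. It then either increments $\vr{f}_p$, or executes
\zero{\vr{d}_p} and increments~$\vr{f}_q$. A test at line $L$ increments a fresh
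counter $\vr{r}_L$ and jumps to the subroutine. The subroutine returns by guessing
$L$, decrementing $\vr{r}_L$ and jumping to line $L+1$.

For (iii), just before the \halt, guess $p$, decrement $\vr{f}_p$, and decrement
$\vr{d}_q$ in a loop. Add both $\vr{d}_0$ and $\vr{d}_1$ to the \halt{} list. These
two conditions can be met exactly when $\vr{d}_p = 0$.

A wrong guess of $p$ or $L$ blocks at once, so the possible costs of complete runs
are the same as for~$\PP'$. The new program has $|\PP| + O(a + 1)$ commands, where $a$
is the number of commands of $\PP$ that update or test a tested counter. It again
has one \halt, and its tested counters $\vr{d}_0, \vr{d}_1$ occur in only $O(1)$
commands. Hence the first application yields $O(|\PP|)$ commands, and each later
one adds~$O(1)$.
\end{proof}

\section{Concluding Remarks}
\label{s:concl}

In the proof of Theorem~\ref{t:main}, every application after the first adds six
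counters. All the levels are active throughout the run, so these counters are not
reused. The proof therefore does not give the dimension bounds that are known by
other means, such as the corollary in~\cite{CLLLM19} on $h$-exponential space with
$h + 13$ counters, or its strengthening in~\cite{CO22}. Nor does it give
Ackermann-hardness. We leave open whether a comparably short program
transformation can climb a whole level of the fast-growing hierarchy.

\end{document}
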